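\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\VB}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\centerline{\bf Hyperbolic modules, cyclic subgroups and non-real elements}
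\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group. M.~Loukaki showed that, when $|G|$ is odd, a symplectic module for $G$ over a finite field of odd characteristic is hyperbolic as soon as its restrictions to all cyclic subgroups are. We determine exactly which finite groups have this property over every such field, and exactly which have it over every field of characteristic not $2$. Each answer consists of a condition on the non-real elements of $G$ and a condition on its real characters.
\end{abstract}

\section{Introduction}

Let $\F$ be a field of characteristic not $2$ and let $G$ be a finite group. A \emph{symplectic} $\F G$-module is a finite-dimensional module $\B$ together with a non-singular $G$-invariant alternating form. As in \cite{Da}, a submodule $\UB$ is \emph{isotropic} if $\UB\le\UB^\perp$ and \emph{self-perpendicular} if $\UB=\UB^\perp$. The module $\B$ is \emph{anisotropic} if $0$ is its only isotropic submodule, and \emph{hyperbolic} if it has a self-perpendicular submodule. We say that $G$ is \emph{detected over $\F$} if a symplectic $\F G$-module is hyperbolic whenever its restrictions to all cyclic subgroups of $G$ are hyperbolic.

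Tests for hyperbolicity are used in the theory of monomial characters. E.~C.~Dade \cite[Theorem 3.2]{Da} proved that, for a $p$-solvable group and a finite field of odd characteristic $p$, it suffices to test one subgroup of $p$-power index. With the help of this result Loukaki \cite[Theorem A]{Lo} obtained the following.

\begin{thm}[Loukaki]\label{lou}
A group of odd order is detected over every finite field of odd characteristic.
\end{thm}

For groups of odd order, P.~Jin allowed characteristic $2$ and reduced the set of elements to be tested; see the account in \cite{JF}. For general groups, the results known to us enlarge the family of test groups. The induction theory of A.~Dress \cite{Dr} detects Witt classes on $2$-hyperelementary subgroups. These are cyclic when $|G|$ is odd, so we do not regard the odd order case over infinite fields as new. Hambleton, Taylor and Williams \cite{HTW} use subquotients of hyperelementary groups. Jin and Fan \cite{JF} give an explicit family of test subgroups for finite fields of characteristic $2$.

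Here we keep the cyclic subgroups, and replace the hypothesis of odd order by one that is necessary and sufficient. Write $x_2$ and $x_{2'}$ for the $2$-part and the odd part of $x\in G$. Recall that $x$ is \emph{real} if it is conjugate to $x^{-1}$, and that a real-valued irreducible character is \emph{orthogonal} or \emph{symplectic} according as its Frobenius--Schur indicator is $1$ or $-1$. We consider the following condition.

\begin{itemize}
\item[(N)] For every non-real $x\in G$, a Sylow $2$-subgroup $S$ of $N_G(\gen x)$ centralizes $x_{2'}$. Moreover, either $S$ is cyclic, or $x^2$ is real and $S$ is a four-group or a quaternion group of order $8$.
\end{itemize}

\begin{thmA}
For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $G$ is detected over every field of odd characteristic.
\item[\rm(b)] $G$ is detected over $\FF_p$ for all sufficiently large primes $p$.
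\item[\rm(c)] $G$ satisfies {\rm(N)}, and every real irreducible character of $G$ is orthogonal.
\end{itemize}
\end{thmA}

In characteristic zero exactly one further obstruction appears.

\begin{thmB}
A finite group $G$ is detected over every field of characteristic not $2$ if and only if it satisfies {\rm(N)} and every real irreducible character of $G$ has Schur index $1$ over $\QQ$.
\end{thmB}

If $|G|$ is odd then $S=1$ and the only real irreducible character is $1_G$, so Theorem \ref{lou} is a special case. Solvability plays no role in our proofs, and the class of groups obtained is not closed under taking subgroups.

\begin{corC}
The alternating group $A_m$ is detected over every field of characteristic not $2$ if and only if $m\le7$ or $m\in\{10,11,14,19,23\}$. For every other $m$ it fails to be detected over infinitely many prime fields.
\end{corC}

The examples of Section \ref{sex} show that both non-cyclic possibilities in (N) occur, and that Theorems A and B describe different classes of groups. For a single field we prove a sufficient condition (Proposition \ref{suff}), but we do not classify the groups detected over one given field.

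The main step, in Section \ref{snr}, shows that (N) is equivalent to a parity property of the virtual characters $\chi-\bar\chi$. It uses Brauer's decomposition of $G$ into $2$-sections. The passage between characters and forms uses classical results of Jacobson, Scharlau, and Arason and Pfister. For standard facts on characters and Schur indices see \cite{Is,Se}, and for quadratic and hermitian forms see \cite{Sc}.

\section{Symplectic modules}

Put $n=|G|$ and $\Gamma=(\ZZ/n\ZZ)^\times$. The group $\Gamma$ acts on the class functions of each subgroup of $G$ by $f^\gamma(x)=f(x^\gamma)$. Let $n'$ be the largest divisor of $n$ that is non-zero in $\F$, and let $\tilde\F$ be obtained from $\F$ by adjoining the $n'$-th roots of unity. We view $\Gamma_\F=\Gal(\tilde\F/\F)$ as a subgroup of the direct factor $(\ZZ/n'\ZZ)^\times$ of $\Gamma$. In positive characteristic, the character of a module means its Brauer character. We write $W(\F)$ for the Witt ring of $\F$ and $I$ for the ideal of even-dimensional forms.

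The first two parts of the next lemma go back to \cite{Da}.

\begin{lem}\label{basic}
Let $\B$ be a symplectic $\F G$-module.
\begin{itemize}
\item[\rm(a)] If $\UB$ is isotropic, then $\B$ is hyperbolic if and only if $\UB^\perp/\UB$ is.
\item[\rm(b)] If $\B$ is anisotropic, it is an orthogonal sum of simple symplectic modules.
\item[\rm(c)] If $L/\F$ is separable of odd degree and $\B\otimes L$ is hyperbolic, then so is $\B$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Lambda$ is self-perpendicular, then so is $(\Lambda\cap\UB^\perp)+\UB$. This gives one half of (a), and the other half follows by taking inverse images. Part (b) holds because a simple submodule is either isotropic or non-singular.

For (c), Scharlau's lemma \cite[Chapter 2, Lemma 5.8]{Sc} gives a linear map $s:L\to\F$ for which the form $s(xy)$ has Witt class $1$. Composing the form of $\B\otimes L$ with $s$ gives a hyperbolic $\F G$-module $\B\perp\B'$ with $\B'$ hyperbolic. Apply (a) to a self-perpendicular submodule of $\B'$.
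\end{proof}

A semisimple symplectic module $\B$ is the orthogonal sum of a hyperbolic module and of its homogeneous components $\B(\VB)$, where $\VB$ runs over the self-dual simple modules. It is hyperbolic if and only if all the $\B(\VB)$ are.

Fix such a $\VB$, and let $\psi$ be the character of a simple summand of $\VB\otimes\tilde\F$. Assume that $\psi$ has Schur index $1$ over $\F$, as it always does in positive characteristic. Then $\E=\End_{\F G}(\VB)$ is the subfield $\F(\psi)$ of $\tilde\F$. The adjoint involution of a non-singular invariant form on $\VB$ is the automorphism of $\E$ that sends $\psi$ to $\bar\psi$. Let $\E^+$ be its fixed field. If $\psi$ is non-real and $\E^+=\F$, that is, if the $\Gamma_\F$-orbit of $\psi$ is $\{\psi,\bar\psi\}$, we call $\psi$ \emph{quadratic} and write $\VB=\VB_\psi$. The norm form of a quadratic field or quaternion algebra $D$ over $\F$ is denoted by $N_D$.

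\begin{lem}\label{herm}
With this notation the following hold.
\begin{itemize}
\item[\rm(a)] If $\psi$ is orthogonal, then $\VB$ has no symplectic form and $\B(\VB)$ is hyperbolic.
\item[\rm(b)] If $\B\otimes\E^+$ is hyperbolic, then so is $\B(\VB)$.
\item[\rm(c)] If $\psi$ is quadratic, then $\VB_\psi$ has a symplectic form, and $\B(\VB_\psi)\cong\beta\otimes\VB_\psi$ for some quadratic form $\beta$. This module is hyperbolic if and only if $\beta N_\E=0$ in $W(\F)$.
\item[\rm(d)] If $\F$ is finite and $\psi$ is non-real and has even multiplicity in $\B$, then $\B(\VB)$ is hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $\VB\otimes\tilde\F$ is a sum of pairwise non-isomorphic orthogonal modules, so $\VB$ has no symplectic form. Now use Lemma \ref{basic}(a),(b).

For (b), the form on $\B(\VB)$ is $\mathrm{tr}_{\E^+/\F}\circ b$ for an $\E^+$-bilinear symplectic form $b$. Passing to $b$ changes neither the submodules nor their perpendiculars, and $(\B(\VB),b)$ is a homogeneous component of $\B\otimes\E^+$.

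Let $\psi$ be non-real. Multiplication by a non-zero skew element of $\E$ interchanges the symmetric and the alternating forms on $\VB$, so $\VB$ has a symplectic form. Then $\Hom_{\F G}(\VB,\B)$ is a hermitian space over $\E$. Its subspaces correspond to the submodules of $\B(\VB)$, compatibly with perpendiculars. For (c), diagonalize this space and use Jacobson's theorem that it is hyperbolic exactly when its trace form is \cite[Chapter 10, \S1]{Sc}. Part (d) holds because hermitian spaces of even dimension over finite fields are hyperbolic.
\end{proof}

We fix a symplectic form on each $\VB_\psi$. Let $C\le G$ be cyclic with $|C|\ne0$ in $\F$, and let $\lambda$ be a quadratic character of $C$. For any symplectic $\F G$-module $\B$, the product form on the fixed space $(\B\otimes\VB_\lambda)^C$ is symmetric and non-singular. We denote its class in $W(\F)$ by $q_\lambda(\B)$.

\begin{lem}\label{pair}
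{\rm(a)} Let $\VB$ be a simple symplectic $\F G$-module with character $\varphi$. Suppose that $D=\End_{\F G}(\VB)$ is a quadratic field or a quaternion algebra over $\F$, on which the adjoint involution is the standard one. Then $q_\lambda(\VB)=N_D\rho$ for a form $\rho$ of dimension $2[\varphi_C,\lambda]/\dim D$.

{\rm(b)} We have $q_\lambda(\B)=0$ if and only if $\B_C(\VB_\lambda)$ is hyperbolic.
\end{lem}

\begin{proof}
The fixed space in (a) has dimension $2[\varphi_C,\lambda]$ and is a $D$-space. For each anisotropic vector $v$, the form on $Dv$ is a scalar multiple of $N_D$. Splitting off such lines proves (a). For (b), write $\B_C(\VB_\lambda)=\beta\otimes\VB_\lambda$. By (a), applied to $C$, the class $q_\lambda(\B)$ is a scalar multiple of $\beta N_{\F(\lambda)}$. Now use Lemma \ref{herm}(c).
\end{proof}

\begin{rem}\label{twist}
For a non-trivial homomorphism $\eta:\Gamma_\F\to\{\pm1\}$, let $\E_\eta$ be the fixed field of its kernel, and put
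\[
\Delta_\eta=\{\eta(\gamma)\gamma:\gamma\in\Gamma_\F\}\le\Gamma .
\]
A non-real $\psi$ of Schur index $1$ is fixed by $\Delta_\eta$ exactly when it is quadratic with $\F(\psi)=\E_\eta$. If $\psi$ is quadratic with $\F(\psi)\ne\E_\eta$, then some element of $\Delta_\eta$ sends $\psi$ to $\bar\psi$. In that case $[\psi_C+\bar\psi_C,\lambda]$ is even for every $\Delta_\eta$-fixed character $\lambda$ of $C$.
\end{rem}

\section{Non-real elements}\label{snr}

In this section characters are ordinary characters, with values in $\bar\QQ_2$. Let $\OO$ be the ring obtained from $\ZZ_2$ by adjoining the $n$-th roots of unity of odd order. It is a discrete valuation ring with maximal ideal $2\OO$. For $H\le G$ let $R(H)$ be the $\OO$-span of $\Irr(H)$, with the bilinear form $[f,f']=|H|^{-1}\sum_x f(x)f'(x^{-1})$. A class function $f$ is \emph{antisymmetric} if $f(x^{-1})=-f(x)$ for all $x$. Such a function vanishes on real elements. We write $\sim$ for conjugacy in $G$. The character of order $2$ of a non-trivial cyclic $2$-group is denoted by $\nu$.

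The letter $\Delta$ always denotes a $2$-subgroup of $\Gamma$. A $\Delta$-fixed $f\in R(H)$ is \emph{$\Delta$-even} if $[f,\chi]\in2\OO$ for all $\Delta$-fixed $\chi\in\Irr(H)$. Non-trivial $\Delta$-orbits have even length, so it is equivalent to require $[f,f']\in2\OO$ for all $\Delta$-fixed $f'\in R(H)$. In particular, restriction preserves $\Delta$-evenness.

A class function $f$ of $G$ is \emph{locally integral} if $f_C\in R(C)$ for every cyclic $C\le G$. If it is also $\Delta$-fixed and every $f_C$ is $\Delta$-even, it is \emph{locally $\Delta$-even}. We shall compare (N) with the following properties.

\begin{itemize}
\item[$\mathrm P(\Delta)$] Every antisymmetric, locally $\Delta$-even element of $R(G)$ is $\Delta$-even.
\end{itemize}

For $g$ of odd order and a cyclic $2$-subgroup $U\le C_G(g)$, define $f_{g,U}$ on $U$ by $f_{g,U}(u)=f(gu)$. We call the element $g$ \emph{$\Delta$-fixed} if $g^\delta=g$ for all $\delta\in\Delta$.

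\begin{lem}\label{local}
Let $C=A\times U$ be cyclic, where $|A|$ is odd and $U$ is a $2$-group. A function $f$ on $C$ lies in $R(C)$ if and only if $f_{g,U}\in R(U)$ for all $g\in A$. A $\Delta$-fixed $f\in R(C)$ is $\Delta$-even if and only if $f_{g,U}$ is $\Delta$-even for all $\Delta$-fixed $g\in A$.
\end{lem}

\begin{proof}
The ring $R(A)$ consists of all $\OO$-valued functions on $A$, which gives the first statement. For $\alpha\in R(A)$ and $\mu\in\Irr(U)$ we have
\[
|A|\,[f,\alpha\times\mu]=\sum_{g\in A}\alpha(g^{-1})[f_{g,U},\mu].
\]
If $\alpha$ and $\mu$ are $\Delta$-fixed, the terms are constant on $\Delta$-orbits, so only the $\Delta$-fixed $g$ matter modulo $2$. For the converse, take $\alpha$ to be the characteristic function of a single $\Delta$-fixed element.
\end{proof}

\begin{lem}\label{test}
Assume $\mathrm P(1)$, and let $f,f'$ be antisymmetric and locally integral. Then $f,f'\in R(G)$ and $[f,f']\in2\OO$. If in addition $\mathrm P(\Delta)$ holds, $f'$ is $\Delta$-fixed and $f$ is locally $\Delta$-even, then $[f,f']\in4\OO$.
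\end{lem}

\begin{proof}
By Artin's induction theorem there is a least $k\ge0$ with $2^kf\in R(G)$. If $k>0$, then $\mathrm P(1)$ gives $2^kf\in2R(G)$, a contradiction. So $f\in R(G)$, and likewise $f'\in R(G)$.

In the sum $[f,f']=\sum_\chi[f,\chi][f',\chi]$ the real $\chi$ contribute $0$, while $\chi$ and $\bar\chi$ contribute equally. Hence $[f,f']\in2\OO$. Under the additional hypotheses the terms are constant on the orbits of $\gen{\Delta,-1}$, so we need only consider an orbit $\{\chi,\bar\chi\}$ of length $2$. If $\chi$ is $\Delta$-fixed, then $[f,\chi]\in2\OO$ by $\mathrm P(\Delta)$. Otherwise $[f,\chi]=[f,\bar\chi]=-[f,\chi]$, so $[f,\chi]=0$.
\end{proof}

\begin{rem}\label{frat}
Let $g$ be real of odd order, and let $P$ be a Sylow $2$-subgroup of $C_G(g)$. Applying Sylow's theorem to the stabilizer of $\{g,g^{-1}\}$, we find a $2$-element $s$ that inverts $g$ and normalizes $P$. Hence, if $\gen u$ is characteristic in $P$, then $(gu)^{-1}\sim gu^j$ for some odd $j$. If moreover $u^2=1$, then $gu$ is real.

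We shall also use the following. Let $S$ be a Sylow $2$-subgroup of $N_{C_G(g)}(\gen u)$, where $u$ is a $2$-element of $C_G(g)$ and $g$ is any element of odd order. If $S\le P$, then $N_P(\gen u)=S$. Thus $Z(P)\le Z(S)$, and $S=P$ whenever $\gen u$ is characteristic in $S$.
\end{rem}

\begin{lem}\label{nec}
If $\mathrm P(\Delta)$ holds for every cyclic $2$-subgroup $\Delta$ of $\Gamma$, then $G$ satisfies {\rm(N)}.
\end{lem}

\begin{proof}
Fix $g$ of odd order. We verify (N) for the non-real elements with odd part $g$.

\medskip\noindent\emph{Step 1: $g$ is non-real.}
Let $P$ be a Sylow $2$-subgroup of $C_G(g)$. Let $f$ take the value $|P|$ on the class of $g$, the value $-|P|$ on the class of $g^{-1}$, and $0$ elsewhere. Let $f'(y)$ be $1$ if $y_{2'}\sim g$, be $-1$ if $y_{2'}\sim g^{-1}$, and be $0$ otherwise. Both functions are antisymmetric and locally integral, and
\[
[f,f']=-2|P|/|C_G(g)|\notin4\OO .
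\]
If $P$ were not cyclic, then $f/2$ would be locally integral, contrary to Lemma \ref{test}.

Suppose that a $2$-element of $N_G(\gen g)$ does not centralize $g$. Then $g\ne g^\gamma\sim g$ for some $2$-element $\gamma\in\Gamma$. This $\gamma$ fixes $f$ and $f'$, and $f$ is locally $\gen\gamma$-even by Lemma \ref{local}. This again contradicts Lemma \ref{test}. So the Sylow $2$-subgroups of $N_G(\gen g)$ are cyclic and centralize $g$. Since $N_G(\gen x)\le N_G(\gen g)$ whenever $x_{2'}=g$, this case is complete.

\medskip\noindent\emph{Step 2: test functions for real $g$.}
From now on $g$ is real. Let $\gen u$ be a maximal cyclic $2$-subgroup of $C_G(g)$ such that $x=gu$ is non-real, and let $2^m\ge2$ be its order. Let $S$ be a Sylow $2$-subgroup of $N_{C_G(g)}(\gen u)$, and put $t=|S:\gen u|$. Define subgroups of $(\ZZ/2^m\ZZ)^\times$ by
\[
\Omega=\{j:gu^j\sim x\},\qquad \Omega^+=\{j:gu^j\sim x\text{ or }gu^j\sim x^{-1}\}.
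\]
Then $\Omega$ is the image of $S$ in $\mathrm{Aut}\gen u$, and $d=|\Omega^+:\Omega|\le2$. Let $\varepsilon:\Omega^+\to\{\pm1\}$ be the homomorphism with kernel $\Omega$.

Let $\zeta$ be a primitive $2^m$-th root of unity, and write $a\mapsto a^{(j)}$ for the automorphism $\zeta\mapsto\zeta^j$ of $\ZZ[\zeta]$. Call $a\in\ZZ[\zeta]$ \emph{admissible} if $a^{(j)}=\varepsilon(j)a$ for all $j\in\Omega^+$. For admissible $a$ there is a well-defined antisymmetric class function $f_a$ with
\[
f_a(gu^j)=2a^{(j)},\qquad f_a\bigl((gu^j)^{-1}\bigr)=-2a^{(j)}\qquad(j\text{ odd}),
\]
and with value $0$ on all other classes. It is locally integral. Indeed, by the maximality of $\gen u$, a non-zero function $(f_a)_{h,U}$ is supported on the generators of $U$, and it equals $(1-\nu)$ times a virtual character of $U$.

The support of $f_a$ consists of $2^m/|\Omega^+|$ classes, and $|\Omega|\,|C_G(x)|$ is $2^mt$ times an odd number. So, if $\mu(a)$ is the average of the Galois conjugates of $a\bar a$, then
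\begin{equation}\label{norm}
[f_a,f_{\bar a}]=-\frac{4\mu(a)\,2^m}{|\Omega^+|\,|C_G(x)|}\in\frac{4\mu(a)}{td}\,\OO^\times .
\end{equation}
By Lemma \ref{test} this number lies in $2\OO$. Call $a$ \emph{sharp} if it does not lie in $4\OO$. Lemmas \ref{local} and \ref{test} give:
\begin{itemize}
\item[$(*)$] If $a$ is sharp and a $2$-element $\gamma\in\Gamma$ fixes $f_a$ and $f_{\bar a}$, then $f_a$ is not locally $\gen\gamma$-even. In particular $g^\gamma=g$.
\end{itemize}
Note that every $\gamma$ with $x^\gamma\sim x$ fixes all the functions $f_a$.

\medskip\noindent\emph{Step 3: if $d=2$, then $g=1$ and $G$ has cyclic Sylow $2$-subgroups.}
Here $m\ge2$. Let $\Omega_1$ consist of the $j\in\Omega^+$ with $j\equiv1\pmod4$. If $\varepsilon$ is trivial on $\Omega_1$, then $a=\sqrt{-1}$ is admissible. Otherwise $\Omega_1=\{j:j\equiv1\bmod2^r\}$ with $2\le r<m$, and a primitive $2^{r+1}$-th root of unity $\xi$ satisfies $\xi^j=\varepsilon(j)\xi$ for $j\in\Omega_1$. If $\Omega^+=\Omega_1$, then $a=\xi$ is admissible. In these two cases $\mu(a)=1$, so \eqref{norm} shows that $t=1$ and that $a$ is sharp.

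In the remaining case $\Omega$ contains some $k\equiv3\pmod4$. Then $k^2\in\Omega\cap\Omega_1$, so $k^2\equiv1\pmod{2^{r+1}}$ and $\xi^k=\pm\xi^{-1}$. Now $a=\xi+\xi^k$ is admissible and $\mu(a)=2$. As $\Omega\ne1$ we have $t\ge2$. So \eqref{norm} shows that $t=2$ and that $a$ is sharp.

Since $d=2$, there is a $2$-element $\gamma\in\Gamma$ with $x^\gamma\sim x$ and $g^\gamma=g^{-1}$. By $(*)$ we get $g=1$. In the remaining case of the last paragraph, choose a $2$-element $\gamma\equiv k\pmod{2^m}$. The $\gamma$-fixed characters of a cyclic $2$-group are real, and so are orthogonal to antisymmetric functions. Hence $f_a$ is locally $\gen\gamma$-even, contrary to $(*)$. Therefore $t=1$, and $\gen u$ is a Sylow $2$-subgroup of $G$ by Remark \ref{frat}.

If $g=1$, then $-1\in\Omega^+\setminus\Omega$, so $d=2$. Thus (N) holds for all non-real $2$-elements.

\medskip\noindent\emph{Step 4: $g\ne1$.}
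Now $d=1$. By Remark \ref{frat}, $\gen u$ is not characteristic in $S$, and in particular $t\ge2$. Taking $a=1$ in \eqref{norm}, we see that $t=2$ and that $1$ is sharp. By $(*)$, every $2$-element of $N_G(\gen x)$ centralizes $g$. So $S$ is a Sylow $2$-subgroup of $N_G(\gen x)$. If $m=1$, then $S$ is a four-group, and $x^2=g^2$ is real.

Let $m\ge2$, and suppose that all elements of $\Omega$ are congruent to $1$ modulo $4$. Then $a=\sqrt{-1}$ is admissible and sharp. Let $\gamma$ be $-1$ modulo the odd part of $n$ and $1$ modulo its $2$-part. Then $\gamma$ fixes $f_a$ and $f_{\bar a}=-f_a$, because
\[
f_a(g^{-1}u^j)=-2a^{(-j)}=2a^{(j)}=f_a(gu^j).
\]
This contradicts $(*)$. Hence an element of $S$ acts on $u$ as a power congruent to $3$ modulo $4$, and $S$ is dihedral, semidihedral or generalized quaternion. As $\gen u$ is not characteristic in $S$, the group $S$ is quaternion of order $8$. By Remark \ref{frat}, a Sylow $2$-subgroup of $C_G(g)$ containing $S$ has centre $\gen{u^2}$. So $gu^2$ is real, and so is $x^2$.

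Finally, let $gv$ be any non-real element with odd part $g$. Choose a maximal cyclic $2$-subgroup $\gen u$ of $C_G(g)$ containing $v$. Powers of real elements are real, so $gu$ is non-real. We have just seen that $gu^2$ is real. Hence $\gen v=\gen u$, and (N) holds for $gv$.
\end{proof}

\begin{lem}\label{types}
Assume {\rm(N)}, and let $g$ be the odd part of some non-real element. Then one of the following holds.
\begin{itemize}
\item[\rm(I)] $g$ is non-real or $g=1$. The Sylow $2$-subgroups of $N_G(\gen g)$ are cyclic and centralize $g$.
\item[\rm(II)] $g\ne1$ is real. For each non-real $x=gu$ with $x_2=u$, the element $u$ has order $2$ or $4$ and generates a maximal cyclic $2$-subgroup of $C_G(g)$. Moreover $gu^2$ is real, $gu\sim gu^{-1}$, and $|C_G(x)|_2=4$.
\end{itemize}
\end{lem}

\begin{proof}
If $g$ is non-real then so is $g^2$, and (N) applied to $g$ gives (I). Let $g$ be real and let $x=gu$ be non-real. The group $S$ of (N) contains $u$, and it is a Sylow $2$-subgroup of $N_{C_G(g)}(\gen u)$.

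If $S$ is cyclic, it is a Sylow $2$-subgroup of $C_G(g)$ by Remark \ref{frat}. The element $s$ of that remark then normalizes $\gen x$, so it centralizes $g$. Thus $g=1$ and (I) holds.

If $S$ is not cyclic, then $u$ is real in $S$, so $g\ne1$. If $S$ were quaternion with centre $\gen u$, then $x$ would be real by Remark \ref{frat}. So $|S:\gen u|=2$, and the Sylow $2$-subgroup $C_S(u)$ of $C_G(x)$ is a four-group or is $\gen u$ of order $4$. All the assertions of (II) follow.
\end{proof}

\begin{lem}\label{suf}
If $G$ satisfies {\rm(N)}, then $\mathrm P(\Delta)$ holds for every $2$-subgroup $\Delta$ of $\Gamma$.
\end{lem}

\begin{proof}
Let $f\in R(G)$ be antisymmetric and locally $\Delta$-even, and let $\chi\in\Irr(G)$ be $\Delta$-fixed. Then $[f,\chi]$ is the sum of $f(x)\chi(x^{-1})/|C_G(x)|$ over the non-real classes. We collect these terms into subsums of two kinds.
\begin{itemize}
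\item For each class of elements $g$ of type (I), let $T_g$ be the sum over the classes with $x_{2'}\sim g$.
\item For each pair of mutually inverse non-real classes whose odd parts have type (II), let $T_x$ be the sum of the two terms.
\end{itemize}
The group $\Delta$ permutes the subsums and preserves their values. So it suffices to show that each subsum lies in $\OO$, and that each one whose index is fixed by $\Delta$ lies in $2\OO$.

Let $g$ have type (I), and let $P$ be a Sylow $2$-subgroup of $C_G(g)$. As $P$ is cyclic, $C_G(g)$ has a normal $2$-complement $L$. Each $2$-element of $C_G(g)$ is conjugate there to exactly one $u\in P$, and $|C_G(gu)|=|P|\pi(u)$, where $\pi(u)=|C_L(u)|$. The function $\pi$ is a permutation character of $P$ with odd values. It therefore satisfies a monic integral polynomial with odd constant term, and $1/\pi\in R(P)$. Hence
\[
T_g=\bigl[f_{g,P},\ \chi_{g^{-1},P}/\pi\bigr]\in\OO .
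\]
If $\Delta$ fixes the class of $g$, then (I) shows that it fixes $g$. Then $f_{g,P}$ is $\Delta$-even by Lemma \ref{local}, and $T_g\in2\OO$.

Let $x=gu$ be as in (II), and put $U=\gen u$. For every antisymmetric $h\in R(G)$ we have
\begin{equation}\label{half}
h_{g,U}=\tfrac12h(x)(1-\nu),
\end{equation}
so $h(x)\in2\OO$. Apply this to $f$ and to $\bar\chi-\chi$. Since $|C_G(x)|_2=4$, we get
\[
T_x=\frac{f(x)\,(\bar\chi-\chi)(x)}{|C_G(x)|}\in\tfrac12f(x)\,\OO\subseteq\OO .
\]
Suppose that $\Delta$ fixes the pair of classes. If $x^\delta\sim x^{-1}$ for some $\delta\in\Delta$, then $f(x)=0$. Otherwise $\Delta$ fixes the class of $x$, and so it fixes $g$, by (N). Then $f_{g,U}$ is $\Delta$-even, and \eqref{half} gives $f(x)\in4\OO$. In both cases $T_x\in2\OO$.
\end{proof}

\begin{cor}\label{index}
Assume {\rm(N)}. If $\F$ has characteristic $0$ and $\Gamma_\F$ is a $2$-group, then every non-real $\psi\in\Irr(G)$ has Schur index $1$ over $\F$.
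\end{cor}

\begin{proof}
Let $\Delta$ be the stabilizer of $\psi$ in $\Gamma_\F$. The function $\psi-\bar\psi$ is not $\Delta$-even. By Lemma \ref{suf}, some $\Delta$-fixed linear character of a cyclic subgroup has odd multiplicity in $\psi$. That character is afforded over $\F(\psi)$, so the Schur index is odd. It also divides $[\tilde\F:\F]$, which is a power of $2$.
\end{proof}

\section{Proof of Theorem A}

We first prove sufficiency, one field at a time.

\begin{pro}\label{suff}
Assume that $G$ satisfies {\rm(N)}, and that the character of every self-dual simple $\tilde\F G$-module is orthogonal and has Schur index $1$ over $\F$. Then $G$ is detected over $\F$.
\end{pro}

\begin{proof}
Suppose that $\B$ is hyperbolic on all cyclic subgroups but is not hyperbolic. Replace $\F$ by a maximal subfield of $\tilde\F$ containing $\F$ over which $\B$ remains non-hyperbolic. By Lemma \ref{basic}(c), $\Gamma_\F$ is now a $2$-group. By Lemma \ref{basic}(a), we may also assume that $\B$ is anisotropic and non-zero.

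Let $\VB$ be a simple summand of $\B$, and let $\psi$ be the character of a simple summand of $\VB\otimes\tilde\F$. Then $\psi$ is non-real by Lemma \ref{herm}(a), and it has Schur index $1$, by Corollary \ref{index} if the characteristic is $0$. Lemma \ref{herm}(b) and the maximality of $\F$ show that $\psi$ is quadratic. So $\B$ is an orthogonal sum of modules $\beta_\psi\otimes\VB_\psi$, indexed by one character $\psi$ from each of certain pairs $\{\psi,\bar\psi\}$. By Lemma \ref{herm}(c), each class
\[
\tau_\psi=\beta_\psi N_{\F(\psi)}\in W(\F)
\]
is non-zero.

The theorem of Arason and Pfister \cite{AP} says that $\bigcap_kI^k=0$. So there is a largest $k$ such that all the $\tau_\psi$ lie in $I^k$. Choose $\psi_0$ and a homomorphism $\ell:I^k\to\ZZ/2\ZZ$ with $\ell(I^{k+1})=0$ and $\ell(\tau_{\psi_0})=1$. Write $\F(\psi_0)=\E_\eta$ and put $\Delta=\Delta_\eta$. Define
\[
\theta=\sum(\psi-\bar\psi),
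\]
where the sum is over those indices $\psi$ with $\F(\psi)=\E_\eta$ and $\ell(\tau_\psi)=1$. It is antisymmetric and $\Delta$-fixed.

Let $C$ be cyclic with $|C|\ne0$ in $\F$, and let $\lambda\in\Irr(C)$ be $\Delta$-fixed. If $\lambda$ is real, then $[\theta_C,\lambda]=0$. Otherwise $\lambda$ is quadratic, and Lemma \ref{pair} gives
\[
0=q_\lambda(\B)\equiv\sum_\psi[\psi_C+\bar\psi_C,\lambda]\,\tau_\psi\pmod{I^{k+1}} .
\]
Applying $\ell$ and using Remark \ref{twist}, we find that $[\theta_C,\lambda]$ is even.

In characteristic $0$ this says that $\theta$ is locally $\Delta$-even. Since $[\theta,\psi_0]=1$, it contradicts Lemma \ref{suf}.

In characteristic $p$, put $\tilde\theta(x)=\theta(x_{p'})$. By Brauer's theorem \cite[\S18.4]{Se}, this is a virtual character of $G$. It is antisymmetric and $\Delta$-fixed. On a cyclic subgroup it is orthogonal to every character that is non-trivial on the Sylow $p$-subgroup. So it is locally $\Delta$-even, and hence $\Delta$-even by Lemma \ref{suf}. But the projective indecomposable character $\Phi$ belonging to $\psi_0$ is $\Delta$-fixed, and $[\tilde\theta,\Phi]=1$. This contradiction completes the proof.
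\end{proof}

We use the following theorem of J.~G.~Thompson \cite{Th}. If $p$ is odd and $\varphi$ is a real irreducible $p$-Brauer character, then some real $\chi\in\Irr(G)$ contains $\varphi$ with odd decomposition number and has the same type, orthogonal or symplectic, as $\varphi$. Together with Proposition \ref{suff}, it shows that (c) implies (a) in Theorem A. Clearly (a) implies (b).

Assume (b), and suppose that $G$ has a symplectic irreducible character. By Dirichlet's theorem there is a large prime $p\equiv1\pmod n$. The character is afforded by an absolutely simple symplectic $\FF_pG$-module $\VB$. If $\beta$ is an anisotropic binary form over $\FF_p$, then $\beta\otimes\VB$ is anisotropic. On the other hand, a self-dual simple module for a cyclic subgroup has a real linear character, because $\FF_p$ is a splitting field. So all cyclic restrictions of $\beta\otimes\VB$ are hyperbolic, by Lemma \ref{herm}(a). This contradicts (b).

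Suppose next that (N) fails. By Lemma \ref{nec}, $\mathrm P(\gen\gamma)$ fails for some $2$-element $\gamma\in\Gamma$. Consider the congruences
\begin{equation}\label{cong}
\sum_\psi c_\psi[\psi_C+\bar\psi_C,\lambda]\equiv0\pmod2 .
\end{equation}
Here $\psi$ runs over representatives of the pairs $\{\psi,\bar\psi\}$ of non-real $\gamma$-fixed irreducible characters, and there is one congruence for each $\gamma$-fixed character $\lambda$ of a cyclic subgroup $C$. The coefficients of a counterexample to $\mathrm P(\gen\gamma)$ give a non-zero solution in $\OO/2\OO$, because its other constituents lie in orbits of even length. Hence there is a non-zero solution with all $c_\psi\in\{0,1\}$.

Choose a large prime $p\equiv-\gamma\pmod n$. Each $\psi$ above is quadratic over $\FF_p$. Let $\B$ be the orthogonal sum of the $\VB_\psi$ with $c_\psi=1$. It is anisotropic and non-zero.

Let $\lambda$ be a non-real character of a cyclic subgroup $C$, and suppose that it belongs to a self-dual simple $\FF_pC$-module. Then $(-\gamma)^j$ sends $\lambda$ to $\bar\lambda$ for some $j$. If $j$ is odd, then $\gamma$ fixes $\lambda$, and $\lambda$ has even multiplicity in $\B_C$ by \eqref{cong}. If $j$ is even, then $[\psi_C,\lambda]=[\psi_C,\bar\lambda]=[\bar\psi_C,\lambda]$ for each $\psi$, so the multiplicity is again even. By Lemma \ref{herm}(a),(d), $\B_C$ is hyperbolic for every $C$. This contradicts (b), and Theorem A is proved.

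\section{Proof of Theorem B}

A real character of Schur index $1$ over $\QQ$ is orthogonal. So the conditions of Theorem B are sufficient, by Theorem A in odd characteristic and by Proposition \ref{suff} in characteristic $0$. For the converse we need two lemmas.

\begin{lem}\label{dih}
Let $\chi\in\Irr(G)$ be orthogonal, let $x$ be real, and let $\lambda$ be a non-real linear character of $\gen x$ with odd multiplicity in $\chi$. Then some subgroup of $G$ has an irreducible character that is afforded over $\QQ(\lambda+\bar\lambda)$ and has odd multiplicity in $\chi$.
\end{lem}

\begin{proof}
Let $s$ invert $x$. The abelian group $A=\gen{x,s^2}$ has index $2$ in $H=\gen{x,s}$. The involution $\mu\mapsto\bar\mu^s$ permutes the extensions of $\lambda$ to $A$ and preserves their multiplicities in $\chi$. So it fixes some $\mu$ of odd multiplicity. The character $\mu^H$ is irreducible, and its indicator is $\mu(s^2)=\pm1$. Symplectic characters have even multiplicity in the character of a real representation, so $\mu(s^2)=1$. Thus $\mu^H$ is a character of a dihedral quotient of $H$, and it is afforded over $\QQ(\lambda+\bar\lambda)$.
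\end{proof}

\begin{lem}\label{cancel}
Assume {\rm(N)}. Let $\chi$ be a real $\Delta$-fixed character of $G$ such that
\begin{itemize}
\item[\rm(i)] $\chi_{\gen x}$ is $\Delta$-even for every real $x\in G$;
\item[\rm(ii)] every real linear character of a cyclic subgroup has even multiplicity in $\chi$.
\end{itemize}
Then there is an antisymmetric $\Delta$-fixed $\theta\in R(G)$ such that $\chi-\theta$ is locally $\Delta$-even.
\end{lem}

\begin{proof}
We put $\theta(x)=0$ if $x$ is real or if $x_{2'}$ is not $\Delta$-fixed. On the remaining elements we define $\theta$ according to the type of $g=x_{2'}$ in Lemma \ref{types}. In each case the resulting class function is antisymmetric, $\Delta$-fixed and locally integral, so $\theta\in R(G)$ by Lemmas \ref{suf} and \ref{test}. By Lemma \ref{local}, we must check that $(\chi-\theta)_{g,U}$ is $\Delta$-even for $\Delta$-fixed $g$. If all elements of $gU$ are real, this follows from (i).

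Suppose that $g$ is non-real. Choose one class from each pair of mutually inverse classes of such elements. Put $\theta(x)=\chi(x)$ if $x_{2'}$ lies in a chosen class, and $\theta(x)=-\chi(x)$ if it lies in the inverse class. Then $(\chi-\theta)_{g,U}\in2R(U)$.

Suppose that $g=1$ has type (I). A Sylow $2$-subgroup $P$ of $G$ is cyclic and contains exactly one element from each class of $2$-elements. Define $\theta$ on these classes by
\[
\theta_P=\sum[\chi_P,\lambda](\lambda-\bar\lambda),
\]
summed over representatives of the pairs of non-real $\Delta$-fixed characters of $P$. By (ii), $(\chi-\theta)_P$ is $\Delta$-even, and so are its restrictions.

Finally let $x=gu$ be as in (II), and put $U=\gen u$. The class of $x$ is $\Delta$-fixed, because $g$ is $\Delta$-fixed and $gu\sim gu^{-1}$. The number $\alpha=[\chi_{g,U},1_U]\in\OO$ is the same for $x$ and $x^{-1}$, because $\chi$ is real. Give $\theta$ the value $2\alpha$ on one of these two classes and $-2\alpha$ on the other. Then $\theta_{g,U}=\pm\alpha(1-\nu)$. So the coefficient of $1_U$ in $(\chi-\theta)_{g,U}$ lies in $2\OO$. The coefficient of $\nu$ is congruent modulo $2$ to
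\[
[\chi_{g,U},1_U+\nu]=[\chi_{g,\gen{u^2}},1],
\]
which lies in $2\OO$ since $gu^2$ is real.

It remains to treat the faithful characters of $U$ when $|U|=4$ and $\Delta$ fixes them. Their coefficient is $(\chi(g)-\chi(gu^2))/4$. Take $S\le P$ and $s$ as in Remark \ref{frat}, so that $S$ is quaternion of order $8$ and $Z(P)=\gen{u^2}$. The $2$-group $P\gen s$ has a normal subgroup $U'\le P$ of order $4$. It contains $Z(P)$, and $[U',P]\le Z(P)$. So $U'$ normalizes $U$ and lies in $S$. Hence $U'=\gen v$ with $v^2=u^2$. Since $s$ normalizes $U'$ and some element of $S$ inverts $v$, the element $gv$ is real. The faithful characters of $U'$ have coefficient $(\chi(g)-\chi(gu^2))/4$ in $\chi_{g,U'}$. By (i), this number lies in $2\OO$.
\end{proof}

Now let $G$ be detected over every field of characteristic not $2$. By Theorem A it satisfies (N), and all its real irreducible characters are orthogonal. Suppose that one of them, $\chi$, has Schur index greater than $1$ over $\QQ$.

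By the Brauer--Speiser theorem, $\chi$ belongs to a quaternion division algebra over $\QQ(\chi)$. This algebra splits at the infinite places, since the Galois conjugates of $\chi$ are orthogonal. So it remains a division algebra over the completion $\F_0$ at some finite place. Let $\F$ be the fixed field of the Sylow $2$-subgroup of $\Gamma_{\F_0}$. Then $[\F:\F_0]$ is odd and $\Gamma_\F$ is a $2$-group. The character $2\chi$ is afforded by a simple $\F G$-module $\VB$, and $D=\End_{\F G}(\VB)$ is the quaternion division algebra over $\F$.

We use three standard facts about the local field $\F$ \cite[Chapter 6]{Sc}:
\begin{itemize}
\item $I\cdot N_D=0$ in $W(\F)$;
\item every extension of even degree splits $D$;
\item for each $\eta$ as in Remark \ref{twist}, there is a binary form $\beta_\eta$ with $\beta_\eta N_{\E_\eta}=N_D$.
\end{itemize}
As $\chi$ is orthogonal, the map $x\mapsto x^{-1}$ on $G$ induces an orthogonal involution on $\End_D(\VB)$. This involution is adjoint to a skew-hermitian form for the standard involution of $D$ \cite[Theorem 4.2]{KMRT}. The reduced trace of that form makes $\VB$ a symplectic module to which Lemma \ref{pair}(a) applies.

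Every character of a subgroup that is afforded over $\F$ has even multiplicity in $\chi$. By Lemma \ref{dih}, the hypotheses of Lemma \ref{cancel} therefore hold for each $\Delta_\eta$. The coefficients of the resulting $\theta$ solve the system
\begin{equation}\label{inhom}
\sum_\psi c_\psi[\psi_C+\bar\psi_C,\lambda]\equiv[\chi_C,\lambda]\pmod2
\end{equation}
in $\OO/2\OO$. Here $\psi$ and $\lambda$ range as in \eqref{cong}, with $\Delta_\eta$ in place of $\gen\gamma$. So the system has a solution with all $c_\psi\in\{0,1\}$. Let $X_\eta$ be the set of $\psi$ with $c_\psi=1$. These characters are quadratic, by Corollary \ref{index}. Define
\[
\B=\VB\perp\mathop{\perp}_{\eta}\ \mathop{\perp}_{\psi\in X_\eta}\beta_\eta\otimes\VB_\psi .
\]
This module is not hyperbolic, because its homogeneous component $\VB$ is simple.

Let $C$ be cyclic. Consider the component of $\B_C$ belonging to a self-dual simple $\F C$-module, with linear constituent $\lambda$ and with fields $\E$ and $\E^+$. We show that it is hyperbolic. If $\lambda$ is real, this is Lemma \ref{herm}(a).

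Suppose that $\lambda$ is non-real and $L=\E^+\ne\F$. Then $[L:\F]$ is even, so $L$ splits $D$. Hence $\VB\otimes L$ is hyperbolic, by Lemma \ref{herm}(a). Each $\beta_\eta\otimes\VB_\psi\otimes L$ is hyperbolic too. If $\E_\eta\subseteq L$, this is because it has no self-dual simple summand. Otherwise it follows from Lemma \ref{herm}(c), since $N_D$ vanishes in $W(L)$. So $\B\otimes L$ is hyperbolic, and Lemma \ref{herm}(b), applied to $C$, gives the claim.

In the remaining case $\lambda$ is quadratic, say with $\F(\lambda)=\E_\eta$. Lemma \ref{pair}(a) and the relation $I\cdot N_D=0$ give
\[
q_\lambda(\B)=\Bigl([\chi_C,\lambda]+\sum_{\eta'}\sum_{\psi\in X_{\eta'}}[\psi_C+\bar\psi_C,\lambda]\Bigr)N_D .
\]
The integer in parentheses is even, by \eqref{inhom} and Remark \ref{twist}. So $q_\lambda(\B)=0$, and Lemma \ref{pair}(b) gives the claim.

Thus $\B$ is hyperbolic on every cyclic subgroup, and $G$ is not detected over $\F$. This contradiction proves Theorem B.

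\section{Examples}\label{sex}

\begin{proof}[Proof of Corollary C]
Each irreducible character of $A_m$ has multiplicity $1$ in the restriction of a rational representation of $S_m$, and so has Schur index $1$. By Theorems A and B, only (N) is at issue.

An element $x\in A_m$ is non-real exactly when its cycle lengths, including fixed points, are odd and distinct, and an odd number of them are congruent to $3$ modulo $4$. The last condition says that the number $k$ of cycles satisfies $k\equiv m+2\pmod4$. For such $x$ the centralizer has odd order, and the normalizer of $\gen x$ induces a subgroup of index $2$ in $\mathrm{Aut}\gen x$. So (N) holds at $x$ if and only if the order of $x$ is a power of a prime congruent to $3$ modulo $4$.

The following cycle types are non-real and have order divisible by $5$:
\[
\begin{array}{ll}
(m-5,5) & m\equiv0\pmod4,\quad m\ge8,\\
(m-6,5,1) & m\equiv1\pmod4,\quad m\ge9,\\
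(m-9,5,3,1) & m\equiv2\pmod4,\quad m\ge18,\\
(m-16,7,5,3,1) & m\equiv3\pmod4,\quad m\ge27.
\end{array}
\]
A $15$-cycle excludes $m=15$. For the remaining $m$, the inequality $m\ge k^2$ shows that the only non-real types are $(3,1)$ and the $m$-cycles with $m\in\{3,7,11,19,23\}$. These satisfy (N).
\end{proof}

\begin{exa}
Let $Q$ be dihedral of order $16$, acting on a group $\gen g$ of order $3$ with kernel $K$ dihedral of order $8$. Put $G=\gen g\rtimes Q$. The non-real elements are the conjugates of the elements $gu$, with $u$ a non-central involution of $K$. Their squares are real, and $S=C_Q(u)\le K$ is a four-group. So (N) holds.

The real characters of degree at most $2$ factor through dihedral groups. The character of degree $4$ belongs to the quaternion algebra $(-3,2)$ over $\QQ$, which splits over $\mathbb R$ but not over $\QQ_3$. Hence $G$ is detected over every field of odd characteristic, but not over every field of characteristic $0$.
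\end{exa}

\begin{exa}
Let $A$ be generalized quaternion of order $16$, let $w\in A$ have order $8$, and let $K<A$ be quaternion of order $8$. Let $Q$ be the central product of $A$ with a second quaternion group $\gen{i,j}$ of order $8$. All irreducible characters of $Q$ are orthogonal, and $Q/K$ is elementary abelian with basis $w,wi,wj$. Let $Q/K$ act on $V=C_3^3$, each basis element inverting one of the three factors and centralizing the other two. Put $G=V\rtimes Q$.

For $1\ne v\in V$ put $H=C_Q(v)$ and $\hat H=N_Q(\gen v)$. The irreducible characters of $G$ that are non-trivial on $V$ come from pairs $(v,\varphi)$ with $\varphi\in\Irr(H)$. Their indicators are $\nu_2(\varphi^{\hat H})-\nu_2(\varphi)$, where $\nu_2$ is the Frobenius--Schur indicator.

If $v$ has a trivial coordinate then, up to interchanging $i$ and $j$, the pair $(H,\hat H)$ is one of
\[
(K\gen{wi,wj},Q),\quad(A\gen i,Q),\quad(A,A\gen{ij}),\quad(K\gen{wi},K\gen{wi,j}).
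\]
For $\varphi$ non-trivial on $Z(Q)$ the indicator is $2-1$, $1-0$, $0-(-1)$ and $1-0$ respectively. For the other $\varphi$ it is $1$, since $\hat H/Z(Q)\cong H/Z(Q)\times C_2$. So all these characters are orthogonal, and all elements of $vH$ are real.

If $v$ has no trivial coordinate, then $H=K$, the group $\hat H=K\gen{wij}$ is semidihedral, and the indicators are $0$ or $1$. The non-real elements of $vH$ are the $vu$ with $u\in K\setminus\gen{w^2}$. They have real squares, and $S=K$. So $G$ satisfies the conditions of Theorem A, and the quaternion case of (N) occurs.
\end{exa}

\end{document}
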